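\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Heritability estimation with arbitrary effects]{Heritability estimation with arbitrary effects\\ in the full range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator of the heritability computed from $n$ individuals and $N$ independent standardized genetic markers. We prove a central limit theorem, with a closed form variance, for every deterministic vector of effects and every $N=o(n^2)$. Earlier limit theorems required $N$ to be proportional to $n$, together with random effects, dense effects or a Gaussian design. The range $N=o(n^2)$ is optimal, and the variance is the smallest possible among regular estimators. For sparse random effects, we obtain the limit law as soon as the expected number of causal markers tends to infinity. We also construct confidence intervals of exact asymptotic level which do not use the proportion of causal markers.
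\end{abstract}

\section{Introduction}\label{sec:intro}

A genome-wide association study (GWAS) records a quantitative trait and the genotypes at $N$ single nucleotide polymorphisms (SNPs) for $n$ individuals. The heritability is the share of the variance of the trait that these SNPs explain. Since \cite{Yang}, it is commonly estimated from the linear mixed model
\begin{equation}\label{eq:model}
Y=X\beta+Zu+e .
\end{equation}
Here $Y\in\R^n$ is the trait, $X$ is an $n\times p$ matrix of covariates, $u\in\R^N$ contains the genetic effects and $e\in\R^n$ is the environmental noise. The matrix $Z$ is obtained from the $n\times N$ genotype matrix $W$ by
\begin{equation}\label{eq:Z}
Z_{ij}=\frac{W_{ij}-\overline W_j}{s_j},\qquad
\overline W_j=\frac1n\sum_{i=1}^nW_{ij},\qquad
s_j^2=\frac1n\sum_{i=1}^n(W_{ij}-\overline W_j)^2 .
\end{equation}
Bonnet, Gassiat and L\'evy-Leduc \cite{BGL} take $u$, $e$ and $W$ independent, with
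\begin{equation}\label{eq:mixed}
u_j\overset{i.i.d.}{\sim}(1-q)\delta_0+q\,\cN(0,\sigma_u^2),\qquad e\sim\cN(0,\sigma_e^2I_n),\qquad
\eta^\star=\frac{Nq\sigma_u^2}{Nq\sigma_u^2+\sigma_e^2},
\end{equation}
where $q$ is the proportion of causal SNPs and $\eta^\star$ is the heritability. We shall also work with no model at all for $u$ and $e$. The target is then the \emph{realized heritability}
\begin{equation}\label{eq:realized}
\eta_n=\frac{\|u\|^2}{\|u\|^2+\|\Pi e\|^2/n},
\end{equation}
where $\Pi$ is the orthogonal projection onto the orthogonal complement of the columns of $X$.

The estimator is the one given by the Gaussian likelihood with $q=1$; see \cite{PDS,BGL}. Put $R=ZZ'/N$. Let $\lambda_1,\dots,\lambda_{n-p}$ be the eigenvalues of $\Pi R\Pi$ on the range of $\Pi$, and let $\widetilde Y_i$ be the coordinates of $\Pi Y$ in a corresponding orthonormal eigenbasis. For a fixed $\delta\in(0,1)$, let $\hat\eta$ be any maximizer over $[0,1-\delta]$ of
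\begin{equation}\label{eq:L}
L_n(\eta)=-\log\Big(\frac1{n-p}\sum_{i=1}^{n-p}\frac{\widetilde Y_i^2}{\eta(\lambda_i-1)+1}\Big)-\frac1{n-p}\sum_{i=1}^{n-p}\log\big(\eta(\lambda_i-1)+1\big).
\end{equation}
This is the estimator of \cite{BGL} when $p=0$, and the restricted maximum likelihood estimator when $p\ge1$.

The known limit theorems for $\hat\eta$ in this random design setting assume that $n/N$ has a limit in $(0,\infty)$. Under \eqref{eq:mixed} with $q$ fixed, \cite{BGL} proves $\sqrt n$-consistency for bounded genotypes. It proves asymptotic normality when $q=1$ or when $Z$ is Gaussian, conjectures that the Gaussian assumption can be removed, and notes that the resulting confidence intervals involve the unknown $q$. Jiang, Li, Paul, Yang and Zhao \cite{JLPYZ} treat standardized sub-Gaussian designs when the number of causal SNPs is also proportional to $n$. Approximate variance estimators for their setting are proposed in \cite{Dao}.

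For deterministic $u$, Dicker and Erdogdu \cite{DE} prove asymptotic normality when $Z$ is Gaussian. The closest result to ours is due to Hu and Li \cite{HL}. They allow heteroscedastic or correlated noise and a design with independent sub-Gaussian entries. However, these entries must be symmetric and the effects must satisfy $\|u\|_\infty=o(N^{-1/4})$. Genotypes are in general not symmetric, and the entries of \eqref{eq:Z} are not independent. Chen \cite{Chen} proves a central limit theorem for a related estimating equation. His design has i.i.d.\ entries with eight moments, $N$ is proportional to $n$, and either $\|u\|_\infty\to0$ or the entries have Gaussian kurtosis. Wang and Lin \cite{WL} give consistency results and rates under conditions linking $u$ to the correlations between SNPs. Other estimators and minimax rates for Gaussian designs are studied in \cite{Dicker,JBC,VG}.

In this paper we prove that $\hat\eta-\eta_n$ is asymptotically normal for the design \eqref{eq:Z}, for \emph{every} deterministic $u$ and \emph{every} $N=o(n^2)$. In particular we cover the regime $n/N\to0$, which is that of most GWAS. The noise may be any deterministic vector with no dominant coordinate and a small mean. We then deduce the limit law under \eqref{eq:mixed} whenever $Nq\to\infty$, and we give confidence intervals that do not involve $q$. Finally, we show that neither the range of $N$ nor the variance can be improved.

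The proof replaces the columns of $Z$ one at a time by Gaussian columns. This is Lindeberg's method (see \cite{Chatterjee}), and we combine it with the usual leave-one-out identities for resolvents. A column with a large effect has a non-negligible influence, so we compare conditional characteristic functions and keep the factor that each column contributes. The Gaussian design is handled by rotational invariance, as in \cite{DE}.

Section~\ref{sec:theory} states the results. Section~\ref{sec:num} explains how to compute the intervals and gives some numerical values. Section~\ref{sec:disc} discusses correlated SNPs and the remaining limitations. Section~\ref{sec:proofs} contains the proofs.

\section{Theoretical results}\label{sec:theory}

All limits are taken as $n\to\infty$. The dimension $N\geq1$, the law of $W$, and $X,\beta,u,e,q$ may depend on $n$. The matrix $X$ is deterministic, of fixed rank $p\ge0$.

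\begin{assumption}\label{A1}
The $W_{ij}$ are independent. Within column $j$ they are identically distributed, with variance $\sigma_j^2>0$. The variables $\xi_{ij}=(W_{ij}-\E W_{ij})/\sigma_j$ satisfy $\E\exp(\xi_{ij}^2/B^2)\le2$ for a constant $B$. The matrix $Z$ is given either by \eqref{eq:Z} (\emph{empirical scaling}) or by \eqref{eq:Z} with $\sigma_j$ in place of $s_j$ (\emph{population scaling}).
\end{assumption}

We put $\kappa_j=0$ under empirical scaling and $\kappa_j=\E\xi_{1j}^4-1$ under population scaling. On the exponentially unlikely event $s_j=0$, we replace the undefined column by an independent uniform centered vector of norm $\sqrt n$. Assumption~\ref{A1} holds for bounded genotypes with variances bounded below, which is the assumption of \cite{BGL}.

\begin{assumption}\label{A2}
The vectors $u$ and $e$ are deterministic, $\eta_n$ stays in a compact subset of $(0,1-\delta)$, and
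\[
\|\Pi e\|_\infty=o(\|\Pi e\|),\qquad |\one'\Pi e|=O(\|\Pi e\|),\qquad\text{where }\one=(1,\dots,1)' .
\]
\end{assumption}

The last condition is automatic if $X$ contains an intercept. Both conditions on $e$ hold in probability for centered i.i.d.\ errors with finite variance. Nothing is assumed about the direction of $u$.

For $a>0$ and $\theta>0$, let $\omega$ be the root in $(0,1)$ of $(1-\omega)(1+\theta\omega)=a\theta\omega$, and define
\begin{equation}\label{eq:v}
v=\frac{\theta\omega(1-\omega)}{(1+\theta\omega)^2(1+\theta\omega^2)},\qquad
\cV=\frac1v-a-1,\qquad \chi=\omega(2+\theta\omega).
\end{equation}
The number $v$ is the variance of $1/(1+\theta\lambda)$ when $\lambda$ follows the Marchenko--Pastur law with ratio $a$. In the statements below, $a=n/N$, and these functions are evaluated at $\theta=\eta/(1-\eta)$ for the indicated value of $\eta$.

\begin{theorem}\label{th:main}
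Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $N/n^2\to0$. With $\cV$ and $\chi$ evaluated at $\eta_n$, let
\[
\tau_n^2=\frac{\eta_n^2(1-\eta_n)^2}{n}\Big\{2\cV+\chi^2\sum_{j=1}^N(\kappa_j-2)\frac{u_j^4}{\|u\|^4}\Big\}.
\]
Then $\tau_n^2\asymp 1/n+N/n^2$, and $(\hat\eta-\eta_n)/\tau_n$ converges in distribution to $\cN(0,1)$.
\end{theorem}

One has $\tau_n^2\sim2N/n^2$ if $n/N\to0$, and $\tau_n^2\sim4\eta_n(1-\eta_n)^3/n$ if $n/N\to\infty$. Under empirical scaling, the expression in braces is
\[
2(\cV-\chi^2K_n),\qquad\text{where } K_n=\sum_{j=1}^N u_j^4/\|u\|^4\in(0,1].
\]
Thus the law of the genotypes plays no role, and dense effects give the largest variance. Terms involving $\sum_ju_j^4$ are familiar from eigenvector statistics of matrices with i.i.d.\ entries \cite{BMP,PZ}.

When $u$ and $e$ are random and independent of $W$, Theorem~\ref{th:main} applies conditionally on them. The error $\hat\eta-\eta_n$ is then asymptotically independent of $\eta_n$. For dense $u$, adding the fluctuation of $\|e\|^2$ gives back the variance found in \cite{HL}. For the model \eqref{eq:mixed} we obtain the following.

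\begin{theorem}\label{th:mixed}
Suppose that Assumption \ref{A1} and \eqref{eq:mixed} hold, with $\eta^\star\in(0,1-\delta)$ fixed. Suppose that $Nq\to\infty$ and $N/n^2\to0$. With $v$ evaluated at $\eta^\star$, let
\[
\tau_\star^2={\eta^\star}^2(1-\eta^\star)^2\Big\{\frac2{nv}+\frac3N\Big(\frac1q-1\Big)\Big\}.
\]
Then $(\hat\eta-\eta^\star)/\tau_\star$ converges in distribution to $\cN(0,1)$.
\end{theorem}

In the notation of \cite{BGL}, $\gamma^2(a,\eta)=v/\{\eta^2(1-\eta)^2\}$ and $S(a,\eta)=(1-\eta)^2\gamma^4(a,\eta)$. So for fixed $q$ and $n/N\to a\in(0,\infty)$, the limit variance of $\sqrt n(\hat\eta-\eta^\star)$ is
\[
\frac2{\gamma^2}+3\,\frac{a\,{\eta^\star}^2}{\gamma^4}\Big(\frac1q-1\Big)S .
\]
This is the extension conjectured in \cite{BGL}, with one correction. The arXiv version of their Theorem~2 has $a^2$ in place of $a$, because the sum $\sum_{i=1}^NM_{ii}^2$ is stopped at $i=n$ in its proof. Their Gaussian design is a case of Theorem~\ref{th:mixed}: by rotational invariance, it corresponds to population scaling with $n+1$ individuals and an intercept.

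Both variances can be estimated. Define the marginal association scores and their fourth Hermite moment by
\begin{equation}\label{eq:Khat}
\zeta_j=\frac{(Z'\Pi Y)_j}{\|\Pi Y\|},\qquad
\hat K=\frac1{n^2\hat\eta^2}\sum_{j=1}^N(\zeta_j^4-6\zeta_j^2+3),
\end{equation}
with $\hat K=0$ if $\hat\eta=0$. Fourth moments of such scores have been used to measure polygenicity in \cite{OC}. Let $\hat v,\hat\cV,\hat\chi$ be the functions \eqref{eq:v} evaluated at $\hat\eta$, and let $\hat K_{[0,1]}$ be the point of $[0,1]$ closest to $\hat K$. Put
\begin{equation}\label{eq:tauhat}
\hat\tau^2=\frac{2\hat\eta^2(1-\hat\eta)^2}{n}\big(\hat\cV-\hat\chi^2\hat K_{[0,1]}\big),\qquad
\hat\tau_\star^2=\hat\eta^2(1-\hat\eta)^2\Big\{\frac2{n\hat v}+\Big(\hat K-\frac3N\Big)_+\Big\}.
\end{equation}

\begin{theorem}\label{th:ci}
\emph{(i)} Under the assumptions of Theorem \ref{th:main} with empirical scaling, $(\hat\eta-\eta_n)/\hat\tau$ converges in distribution to $\cN(0,1)$.

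\emph{(ii)} Under the assumptions of Theorem \ref{th:mixed}, $(\hat\eta-\eta^\star)/\hat\tau_\star$ converges in distribution to $\cN(0,1)$.
\end{theorem}

Part (ii) answers the question of \cite{BGL} on confidence intervals when $q$ is unknown. Part (i) needs no estimate of any feature of the noise distribution.

Our last result shows that Theorem~\ref{th:main} is sharp. For Gaussian designs, the role of the condition $N=o(n^2)$ is known from \cite{VG}.

\begin{theorem}\label{th:opt}
Suppose that Assumption \ref{A1} holds.

\emph{(i)} If $\liminf N/n^2>0$, no estimator of $\eta^\star$ is consistent for all values of the parameters in \eqref{eq:mixed} with $q=1$.

\emph{(ii)} Let $N/n^2\to0$. Let $\tilde\eta$ be an estimator based on $(Y,Z)$. Suppose that $(\tilde\eta-\eta_n)/\tau_n$ converges to the same law $\cM_0$ for all sequences $(u,e)$ satisfying Assumption \ref{A2}. Then $\cM_0=\cN(0,1)*\cM$ for some probability measure $\cM$.
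\end{theorem}

The condition $Nq\to\infty$ of Theorem~\ref{th:mixed} cannot be dropped either. If $N\to\infty$ and $Nq$ is bounded, then $u=0$ with probability bounded below, and on this event the data do not depend on $\sigma_u$.

\section{Implementation and numerical values}\label{sec:num}

Once $\hat\eta$ is known, the intervals $\hat\eta\pm1.96\,\hat\tau$ and $\hat\eta\pm1.96\,\hat\tau_\star$ require only the root of a quadratic equation and the product $Z'\Pi Y$. There is no variable selection step and no tuning parameter. Under empirical scaling, setting $\hat K=0$ in $\hat\tau$ gives an interval for $\eta_n$ which is asymptotically conservative for every $u$.

The table gives the asymptotic standard errors for $n=1000$, heritability $1/2$ and empirical scaling. The entries are values of the formulas of Section~\ref{sec:theory}, not simulation results.
\begin{center}
\begin{tabular}{r|cc|cc}
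$N$ & $\tau_n$, $K_n\approx0$ & $\tau_n$, one causal SNP & $\tau_\star$, $q=1$ & $\tau_\star$, $Nq=50$\\ \hline
$10\,000$ & 0.139 & 0.136 & 0.140 & 0.153\\
$1\,000$ & 0.041 & 0.037 & 0.044 & 0.074\\
$100$ & 0.018 & 0.018 & 0.041 & 0.060
\end{tabular}
\end{center}
Sparsity makes $\hat\eta$ less accurate as an estimator of $\eta^\star$, but not as an estimator of $\eta_n$. The loss comes entirely from the randomness of $\|u\|^2$.

\section{Discussion}\label{sec:disc}

Since $u$ is arbitrary, Theorem~\ref{th:main} also covers a known correlation between SNPs. Suppose that the rows of the genotype matrix are, up to their mean, of the form $\Sigma^{1/2}(\xi_{i1},\dots,\xi_{iN})'$ with $\Sigma$ known and invertible. Whitening the rows, as in \cite{MD,HL}, gives Model \eqref{eq:model} with population scaling and effects $\Sigma^{1/2}u$. The target is then \eqref{eq:realized} with $u'\Sigma u$ in place of $\|u\|^2$.

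For unknown $\Sigma$, one cannot expect a result valid for all $u$. The unwhitened estimator is biased when $u$ is aligned with particular eigenvectors of $\Sigma$ \cite{MD,WL}, and consistent estimation can be impossible when $N$ is much larger than $n$ \cite{VG}. We do not treat random effects combined with an unknown $\Sigma$.

Our assumptions exclude allele frequencies tending to zero and heritabilities tending to the boundary. In two respects they are stronger than earlier ones: \cite{Chen} needs only eight moments of the design, and \cite{HL} does not require the individuals to be identically distributed.

\section{Proofs}\label{sec:proofs}

We assume $N/n^2\to0$, except in the proof of Theorem~\ref{th:opt}(i). Put
\[
m=n-1,\qquad M=n+N,\qquad\nu=n^2/M\to\infty,\qquad P=I_n-\one\one'/n,\qquad\cH=\one^\perp .
\]
We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Positive constants $c,C$ may change from line to line. For a random scalar, vector or matrix $U$ and a deterministic $\alpha$, we write $U\prec\alpha$, or $U=O_\prec(\alpha)$, if $\E\|U\|^k\le C_k\alpha^k$ for every $k\geq1$, uniformly in $n$ and in the indices. By H\"older's inequality such bounds can be multiplied.

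The estimator depends only on the direction of $\Pi Y$. We may therefore assume that $X'X=I_p$, $\beta=0$, $e=\Pi e$ and $\|Pe\|^2=m$. Under empirical scaling, we multiply $Z$ by $\sqrt{m/n}$ and divide $u$ by the same number. With $\xi_j=(\xi_{1j},\dots,\xi_{nj})'$, the columns of $Z$ are then
\begin{equation}\label{eq:cols}
z_j=P\xi_j\qquad\text{or}\qquad z_j=\sqrt m\,P\xi_j/\|P\xi_j\| .
\end{equation}
From now on $a=m/N$, $\theta_n=\|u\|^2$ and $\hat\theta=\hat\eta/(1-\hat\eta)$. These conventions change $a$, $\hat\theta$, the upper bound on $\hat\theta$, and $\eta_n/(1-\eta_n)$ by factors $1+O(1/n)$. The next paragraph shows that this is negligible.

Let $\theta$ lie in a compact subset of $(0,\infty)$, and put
\[
\rho=N/\theta,\qquad h=\frac1{1+\theta\omega},\qquad s=1-h,\qquad r=1-\omega,\qquad h_2=\frac h{1+\theta\omega^2}.
\]
The equation for $\omega$ gives
\begin{gather}
r=as,\qquad \omega=\frac{\rho}{\rho+mh}=\frac s{\theta h},\qquad v=h_2-h^2=rsh_2=\frac{rsh^2}{1-rs},\qquad\chi=\frac{\omega(1+h)}h,\label{eq:alg}\\
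rsh^2\cV=1-rs-(r^2+rs)h^2=hs^2+\omega\{s+(1+s+r)h^2\}.\label{eq:V}
\end{gather}
Hence $h\asymp1$, $s\asymp\omega\asymp N/M$, $r\asymp n/M$ and $r\cV\le C$. Since $r\omega\le1/4$, we have $rsh^2\chi^2\le\omega s$. Then \eqref{eq:V} gives $r(\cV-\chi^2)\ge\omega/s\ge1/\theta$. As $0\le\kappa_j\le C$, this proves that $\tau_n^2\asymp1/(nr)\asymp1/\nu$.

The function $\omega$ extends continuously to $(a,\theta)\in[0,\infty]\times(0,\infty)$. So do $\chi$ and the positive functions $r\cV$, $v/(rs)$ and $(1+a)s=(1+1/a)r=r+s$. Thus, multiplying $a$ and $\theta$ by $1+o(1)$ multiplies $v$ and $\tau_n$ by $1+o(1)$. We shall use the scales
\begin{equation}\label{eq:scales}
\mu=s\sqrt r,\qquad \vs=\mu\sqrt n\asymp\frac{sn}{\sqrt M},\qquad\text{for which}\qquad mv^2\cV\asymp\vs^2,\qquad \frac s\vs\asymp\frac{\vs}{mv}\asymp\nu^{-1/2}.
\end{equation}

A dot denotes the derivative with respect to $\log\rho$, with $Z,u,e$ fixed. Let $\cL U=\dot U-sU$, so that $\cL(UU_1)=(\cL U)U_1+U\dot U_1$. Define
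\[
G=(I_n+ZZ'/\rho)^{-1}P,\qquad y=Zu+Pe,\qquad F=y'Gy,\qquad\Phi=\cL G,\qquad T=\cL F=y'\Phi y .
\]
Then $\dot G=G-G^2$ and $\Phi=hG-G^2$. A subscript $j$ on $G,y,F,\Phi,T$ means that $z_j$ is replaced by $0$. Put
\[
b_j=z_j'G_jy_j,\quad D_j=\rho+z_j'G_jz_j,\quad\bar D_j=\rho+\Tr G_j,\quad\Delta_j=D_j-\bar D_j,\quad w_j=u_j^2+1/N .
\]
Note that $\sum_jw_j\le C$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
G=G_j-\frac{G_jz_jz_j'G_j}{D_j},\quad
Gy=G_jy_j-\frac{b_j-\rho u_j}{D_j}G_jz_j,\quad
F=F_j+\rho u_j^2-\frac{(b_j-\rho u_j)^2}{D_j}.
\end{equation}

The four lemmas below are proved in Section~\ref{sec:lemmas}. They hold whenever the columns are independent and each has one of the two forms \eqref{eq:cols}, with a uniformly bounded constant $B$. In particular, some columns may be Gaussian. The only conditions on $u$ and $e$ are $\|u\|\le C$ and $\|Pe\|\le C\sqrt n$. For an $n\times n$ matrix $A$, let
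\[
\osc(A)=\Big\{\sum_i\big(A_{ii}-n^{-1}\Tr A\big)^2\Big\}^{1/2}.
\]

\begin{lemma}\label{lem:col}
Let $z$ be one column, with parameter $\kappa$. Let $f,f_1\in\cH$ and the symmetric matrix $A=PAP$ be deterministic. Put $Q_A=z'Az-\Tr A$ and $\Lambda^2=\|f\|^2+\|A\|_F^2$.

\emph{(i)} The vector $z$ is uniformly sub-Gaussian, $\E z=0$, $\E zz'=P$, $f'z\prec\|f\|$ and $Q_A\prec\|A\|_F$.

\emph{(ii)} $|\E[(f'z)Q_A]|\le C\|f\|(\osc(A)+\|A\|)$ and $|\E[(f'z)(f_1'z)Q_A]|\le C\|f\|\|f_1\|\|A\|$.

\emph{(iii)} With $\Upsilon=\|f\|^2+2\|A\|_F^2+(\kappa-2)(\Tr A)^2/n\ge0$,
\[
\big|\E e^{\mathrm i(f'z+Q_A)}-e^{-\Upsilon/2}\big|\le C\Lambda^2\big(\|f\|_\infty+\|A\|+n^{-1/2}\big)+C\Lambda\osc(A).
\]
\end{lemma}

\begin{lemma}\label{lem:norm}
\emph{(i)} If $a$ is bounded, then $R-P\prec\sqrt a$. There is a constant $a_1$ such that, for $a\ge a_1$, the $N$ singular values of $Z$ lie in $[\sqrt n/4,4\sqrt n]$ with probability at least $1-Ce^{-cn}$.

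\emph{(ii)} We have $\dot G,\dot G_j\prec s$ and $\Phi,\Phi_j\prec\mu$. Moreover $\bar D_j\asymp M$ and $1/D_j\prec1/M$.

\emph{(iii)} For deterministic $f$, we have $f'Zu\prec\|f\|$. Moreover $y,y_j\prec\sqrt n$ and $\|Zu\|^2=m\|u\|^2+O_P(\sqrt n)$.
\end{lemma}

Write $U\lhd\alpha$ if $U\prec\alpha$ and $\dot U\prec s\alpha$. These bounds can also be multiplied. Lemmas~\ref{lem:col} and \ref{lem:norm} give $\dot D_j,\dot{\bar D}_j\prec N$, and
\begin{equation}\label{eq:calc}
G_jy_j,\ b_j,\ \Delta_j\lhd\sqrt n,\qquad 1/D_j,\ 1/\bar D_j\lhd1/M .
\end{equation}
If $U\lhd\alpha$, then $\cL U\prec s\alpha$ and $\cL(\rho^lU)\prec N^l\alpha$ for $l=1,2$.

\begin{lemma}\label{lem:entries}
There are numbers $\bar g,\bar\phi$, with $|\bar g|\le1$ and $|\bar\phi|\le C\mu$, such that for every deterministic unit vector $f$,
\[
f'Gy-\bar g f'Pe\prec1,\qquad f'\Phi y-\bar\phi f'Pe\prec\mu .
\]
With $\epsilon_n=(\|e\|_\infty+n^{1/4})/\sqrt n$, we also have
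\[
\|G_jy_j\|_\infty\prec\epsilon_n\sqrt n,\qquad\|\Phi_jy_j\|_\infty\prec\epsilon_n\vs,\qquad\osc(G_j)\prec1,\qquad\osc(\Phi_j)\prec\mu .
\]
\end{lemma}

\begin{lemma}\label{lem:trace}
We have $\Tr G-mh\prec s$ and $\Tr G^2-mh_2\prec s$. The same bounds hold for $G_j$ with $1$ in place of $s$.
\end{lemma}

We also use the inequality
\begin{equation}\label{eq:cf}
|\E e^{\mathrm i(U+U_1)}-\E e^{\mathrm iU}|\le|\E U_1|+\E|UU_1|+\tfrac12\E U_1^2
\end{equation}
for real random variables. It follows from
$e^{\mathrm iU}(e^{\mathrm iU_1}-1)=\mathrm iU_1+\mathrm iU_1(e^{\mathrm iU}-1)+e^{\mathrm iU}(e^{\mathrm iU_1}-1-\mathrm iU_1)$.

\subsection{Proof of Theorem \ref{th:main}}

It is enough to work along subsequences. We may thus assume that $\theta_n\to\theta_0$, that $a$ has a limit in $[0,\infty]$, and that $N$ either is constant or tends to infinity. Assumption~\ref{A2} gives $\epsilon_n\to0$.

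\medskip\noindent\emph{Step 1: replacing the columns.}
Let $T^\circ$ be the value of $T$ when every column is $P\xi_j$ with $\xi_j$ standard Gaussian. Put $\Gamma_j=(\kappa_j-2)nv^2\chi^2u_j^4/\theta^2$. Since $v\chi\le C\mu$, we have $\sum_j|\Gamma_j|\le C\vs^2$. We claim that, for fixed $t\in\R$,
\begin{equation}\label{eq:swap}
\E e^{\mathrm itT/\vs}=\exp\Big(-\frac{t^2}{2\vs^2}\sum_j\Gamma_j\Big)\,\E e^{\mathrm itT^\circ/\vs}+O(\epsilon_n).
\end{equation}

Consider a design in which some columns have already been replaced. Fix $j$, drop the index from $z_j,b_j,D_j,\bar D_j,\Delta_j,w_j$, and put $\bar\omega=\rho/\bar D$. Let $\E_j$ denote integration over $z_j$ alone. Inserting $1/D=1/\bar D-\Delta/\bar D^2+\Delta^2/(\bar D^2D)$ in \eqref{eq:SM} gives
\[
F-F_j=\rho u_j^2(1-\bar\omega)+2u_j\bar\omega b-\frac{b^2}{\bar D}+u_j^2\bar\omega^2\Delta+\mathcal R_1-\mathcal R_2,
\]
where
\[
\mathcal R_1=\frac{(b^2-2\rho u_jb)\Delta}{\bar D^2},\qquad
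\mathcal R_2=\frac{(b-\rho u_j)^2\Delta^2}{\bar D^2D}.
\]
Applying $\cL$, we obtain
\begin{equation}\label{eq:decomp}
T=\mathcal C_j+f'z+Q_A+\cL\mathcal R_1-\cL\mathcal R_2 .
\end{equation}
Here $A=A_1-A_2$ and
\[
f=2u_j\cL(\bar\omega G_jy_j),\qquad A_1=u_j^2\cL(\bar\omega^2G_j),\qquad A_2=\cL(G_jy_jy_j'G_j/\bar D).
\]
The quantities $\mathcal C_j$, $f$ and $A$ depend neither on $z_j$ nor on its law.

We first bound the remainders. By \eqref{eq:calc} and \eqref{eq:scales},
\[
\cL\mathcal R_1\prec\frac{sn^{3/2}+|u_j|Nn}{M^2}\le C\vs\sqrt{\frac wM},\qquad
\cL\mathcal R_2\prec\frac{(sn+|u_j|N\sqrt n+u_j^2N^2)n}{M^3}\le\frac{C\vs w}{\sqrt M}.
\]
Lemma~\ref{lem:col}(ii) and Lemma~\ref{lem:entries} give
\[
\E_j[b^2\Delta]\prec n,\qquad\E_j[b\dot b\Delta],\ \E_j[b^2\dot\Delta]\prec sn,\qquad
\E_j[b\Delta],\ \E_j[\dot b\Delta],\ \E_j[b\dot\Delta]\prec\sqrt n .
\]
Therefore $\E_j\cL\mathcal R_1\prec(sn+|u_j|N\sqrt n)/M^2\le C\vs w/\sqrt n$.

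Next we bound $f$ and $A$. We have $\bar\omega\le1$ and $\dot{\bar\omega}=\bar\omega\Tr G_j^2/\bar D\le Csr\le C\mu$. Also
\[
f=2u_j(\bar\omega\Phi_j+\dot{\bar\omega}G_j)y_j,\qquad A_1=u_j^2(\bar\omega^2\Phi_j+2\bar\omega\dot{\bar\omega}G_j).
\]
Lemmas~\ref{lem:norm} and \ref{lem:entries} then give $f\prec|u_j|\vs$, $\|f\|_\infty\prec\epsilon_n\vs$ and $\|A_1\|+\osc(A_1)\prec u_j^2\mu$. With $x=G_jy_j$, we have $A_2=(\dot xx'+x\dot x')/\bar D+xx'\cL(1/\bar D)$. So the nuclear norm of $A_2$ is $O_\prec(\vs/\sqrt M)$, and $\osc(A_2)\prec\epsilon_n\vs/\sqrt M$. Altogether,
\begin{equation}\label{eq:fA}
\|f\|+\|A\|_F\prec\vs\sqrt w,\qquad\|f\|_\infty+\|A\|\prec\epsilon_n\vs,\qquad\osc(A)\prec\epsilon_n\vs\sqrt w .
\end{equation}
By Lemma~\ref{lem:trace} and \eqref{eq:alg},
\[
\Tr A_1=u_j^2\bar\omega^2\Big(\Tr\Phi_j+\frac{2\Tr G_j\Tr G_j^2}{\bar D}\Big)
=u_j^2\big\{m\omega^2(2rh_2-v)+O_\prec(s^2)\big\},
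\]
and $\omega^2(2rh_2-v)=v\chi/\theta$. It follows that $\Tr A/\sqrt n=\sqrt n\,v\chi u_j^2/\theta+O_\prec(\vs\sqrt{w/n})$. Hence
\[
(\kappa_j-2)(\Tr A)^2/n=\Gamma_j+O_\prec(\vs^2w/\sqrt n).
\]

We now remove the remainders from \eqref{eq:decomp} by \eqref{eq:cf}, and apply Lemma~\ref{lem:col}(iii) to $tf/\vs$ and $tA/\vs$, conditionally on the other columns. By \eqref{eq:fA},
\[
\E_je^{\mathrm itT/\vs}=\exp\Big(-\frac{t^2\Gamma_j}{2\vs^2}\Big)\exp\Big(\frac{\mathrm it\mathcal C_j}\vs-\frac{t^2}{2\vs^2}(\|f\|^2+2\|A\|_F^2)\Big)+O_\prec(\epsilon_nw_j).
\]
For a Gaussian column $\kappa=2$, so the same formula holds without the first factor. Thus $\E e^{\mathrm itT/\vs}$ equals $\exp(-t^2\Gamma_j/2\vs^2)$ times its value after $z_j$ is replaced, up to $O(\epsilon_nw_j)$. The partial products of these deterministic factors are bounded. Iterating over $j$ proves \eqref{eq:swap}.

\medskip\noindent\emph{Step 2: the Gaussian design.}
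Put $\vartheta=\theta_n/\theta$. We show that
\begin{equation}\label{eq:gauss}
T^\circ=(\vartheta-1)mv+O_P(\vs),\qquad\text{and}\qquad \frac{T^\circ}{\sqrt{2mv^2\cV}}\Rightarrow\cN(0,1)\quad\text{if }\vartheta=1 .
\end{equation}
Let $g_1\le\dots\le g_m$ be the eigenvalues of $G$ on $\cH$, and let $g_i=1$ for $i>m$. The squared singular values of $Z$ are $\rho(1-g_i)/g_i$ for $i\le\min(m,N)$. The law of $Z$ is invariant under rotations of $\cH$ and of $\R^N$. So, in the singular bases, we may replace $u$ by $\sqrt{\theta_n}\,x/\|x\|$ and $Pe$ by $\sqrt m\,\tilde x/\|\tilde x\|$. Here $x\in\R^N$ and $\tilde x\in\R^m$ are independent standard Gaussian vectors, independent of the $g_i$. Put
\[
\psi_i=(1-g_i)(h-g_i),\qquad\phi_i=g_i(h-g_i),\qquad\pi_i=(h-g_i)\sqrt{g_i(1-g_i)} .
\]
Let $\psi_*$ be the average of $\psi_1,\dots,\psi_N$ and $\phi_*$ that of $\phi_1,\dots,\phi_m$. Then $T^\circ$ has the law of
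\begin{equation}\label{eq:Tgauss}
\vartheta N\psi_*+m\phi_*+\frac{\vartheta N}{\|x\|^2}\mathcal Q_1+\frac m{\|\tilde x\|^2}\mathcal Q_2+\frac{\sqrt{\vartheta Nm}}{\|x\|\|\tilde x\|}\mathcal Q_3,
\end{equation}
where
\[
\mathcal Q_1=\sum_{i\le N}(\psi_i-\psi_*)x_i^2,\qquad\mathcal Q_2=\sum_{i\le m}(\phi_i-\phi_*)\tilde x_i^2,\qquad\mathcal Q_3=2\sum_{i\le\min(m,N)}\pi_ix_i\tilde x_i .
\]
By Lemma~\ref{lem:trace}, each of $N\psi_*$, $-m\phi_*$ and $\sum_{i\le m}(h-g_i)^2$ equals $mv+O_P(s)$. So the first two terms of \eqref{eq:Tgauss} add up to $(\vartheta-1)mv+o_P(\vs)$.

Suppose that $N\to\infty$. Then $s/\vs^2\asymp M^2/(Nn^2)\to0$. Given the $g_i$, the three forms are centered and uncorrelated. We have $\psi_i^2+\phi_i^2+2\pi_i^2=(h-g_i)^2$ and $(1+a)v\le C$. So the conditional variance of $\mathcal Q=\mathcal Q_1+\mathcal Q_2+\mathcal Q_3$ is
\[
2\sum_{i\le m}(h-g_i)^2-2N\psi_*^2-2m\phi_*^2=2m(v-av^2-v^2)+O_P(s)=2mv^2\cV\,(1+o_P(1)).
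\]
In particular each $\mathcal Q_l$ is $O_P(\vs)$, and the three prefactors in \eqref{eq:Tgauss} may be replaced by $\vartheta$, $1$ and $\sqrt\vartheta$.

The matrix of $\mathcal Q$ has norm $O_P(\sqrt s)=o_P(\vs)$. This is clear if $a$ is bounded, since then $s\asymp1$. If $a\to\infty$, it holds because $\max_{i\le N}g_i=O_P(s)$ by Lemma~\ref{lem:norm}(i), while $\phi_i=-s$ for $i>N$. Diagonalizing $\mathcal Q$ and applying Lyapunov's theorem conditionally on the $g_i$ gives \eqref{eq:gauss}.

Suppose now that $N$ is constant. By the law of large numbers, $\theta ag_i\to1$ in probability for $i\le N$. Then $\psi_i-h=O_P(s)$ and $\phi_i+s=O_P(s)$ for $i\le N$, while $\phi_i+s=0$ for $i>N$. The terms in $\mathcal Q_1$ and $\mathcal Q_2$ are therefore $O_P(s)=o_P(\vs)$. The last term of \eqref{eq:Tgauss} is
\[
2\sqrt{\vartheta N/(\theta a)}\,\Big\{\sum_{i\le N}x_i\tilde x_i/\|x\|+o_P(1)\Big\},
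\]
and the sum in braces is exactly $\cN(0,1)$. Since $v\sim1/a$ and $\cV\to2/\theta$, we have $2mv^2\cV\sim4N/(\theta a)$. So \eqref{eq:gauss} holds in this case too.

By \eqref{eq:swap}, \eqref{eq:gauss} and L\'evy's continuity theorem, for the original design we have
\begin{equation}\label{eq:T}
T(\theta)=\Big(\frac{\theta_n}\theta-1\Big)mv+O_P(\vs),\qquad
\frac{\eta_n(1-\eta_n)}{\tau_n}\,\frac{T(\theta_n)}{mv_n}\Rightarrow\cN(0,1),
\end{equation}
where $v_n$ is the value of $v$ at $\theta_n$.

\medskip\noindent\emph{Step 3: the score.}
In this step and the next, $g_i=1/(1+\theta\lambda_i)$ for $i\le n-p$. Put
\[
\tilde F=\sum_i\widetilde Y_i^2g_i,\qquad\tilde s=\frac1{n-p}\sum_i(1-g_i),\qquad S(\theta)=\dot{\tilde F}-\tilde s\tilde F .
\]
As a function of $\theta=\eta/(1-\eta)$, the criterion \eqref{eq:L} satisfies $\theta\,\partial_\theta L_n=S(\theta)/\tilde F$. We show that
\begin{equation}\label{eq:ST}
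S(\theta)=T(\theta)+O_P(s)=T(\theta)+o_P(\vs).
\end{equation}
Let $\sG=(I_n+\theta R)^{-1}=G+\one\one'/n$, $J=X'\sG X$ and $d=X'\sG Y$. Block inversion gives
\[
\tilde F=F+(\one'e)^2/n-d'J^{-1}d,\qquad\prod_i(1+\theta\lambda_i)=\det(I_n+\theta R)\det J .
\]
(If $p=0$, the terms in $J$ and $d$ are absent.) For a unit vector $f$, we have $f'\sG f\ge1/(1+\theta f'Rf)$. Since $\E\Tr(X'RX)\le p$, this gives $J^{-1}=O_P(1)$. Also $\dot J=X'\dot GX=O_P(s)$.

Since $X'e=0$ and $\one'e=O(\sqrt n)$, we have $X'Pe=-X'\one\one'e/n=O(1)$. Lemma~\ref{lem:entries} then gives $d=O_P(1)$ and $\dot d=X'\Phi y+sX'Gy=O_P(s)$. Hence $\tilde F-F=O_P(1)$ and $\dot{\tilde F}-\dot F=O_P(s)$. Differentiating the logarithm of the determinant identity and using Lemma~\ref{lem:trace} gives
\[
(n-p)\tilde s=m-\Tr G-\Tr(J^{-1}\dot J)=ms+O_P(s).
\]
Thus $\tilde s-s=O_P(s/n)$. As $\tilde F=O_P(n)$, this proves \eqref{eq:ST}.

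\medskip\noindent\emph{Step 4: the maximizer.}
Put $\Psi_n(\theta)=S(\theta)/(\theta mv_n)$. By \eqref{eq:T}, \eqref{eq:ST} and \eqref{eq:scales}, for each $\theta>0$,
\begin{equation}\label{eq:Psi}
\Psi_n(\theta)\to\Psi(\theta)=\frac{\theta_0-\theta}{\theta^2}\,\varpi(\theta)\qquad\text{in probability}.
\end{equation}
Here $\varpi(\theta)=\lim v(a,\theta)/v_n$ is continuous and positive, and $\varpi(\theta_0)=1$. Let $\theta_+$ be a constant upper bound for $\hat\theta$. We now bound the rational function $\Psi_n$ for complex $\theta$.

Suppose first that $a$ is bounded, so that $mv_n\asymp na\to\infty$. Outside an event of arbitrarily small probability, all $\lambda_i$ are at most $C$. Then $|g_i|\le2$ on a fixed complex neighbourhood of $[0,\theta_+]$. There, $|g_i-(1+\theta)^{-1}|\le C|\lambda_i-1|$. Hence
\[
\frac{S(\theta)}\theta=\frac1{n-p}\sum_{i,l}\widetilde Y_i^2g_i^2g_l(\lambda_i-\lambda_l)=\frac{\Xi}{(1+\theta)^3}+\mathcal E(\theta),
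\]
where $\Xi$ does not depend on $\theta$ and
\[
|\mathcal E(\theta)|\le C\|\Pi(R-I_n)\Pi Y\|^2+C\|Y\|^2\|R-I_n\|_F^2/n=O_P(na+1).
\]
The last bound uses $R-I_n=(R-P)-\one\one'/n$, Lemma~\ref{lem:norm} and $\one'\Pi Y=O_P(\sqrt n)$. Taking $\theta=\theta_0$ and using \eqref{eq:Psi} shows that $\Xi=O_P(na)$. So $\Psi_n$ is uniformly $O_P(1)$ on this neighbourhood. Moreover $v/(a\theta^2)=h^4\omega^2/(1-rs)$ is bounded below on $(0,\theta_+]$. So $\Psi$ is bounded away from $0$ near $\theta=0$.

Suppose next that $a\to\infty$, so that $mv_n\asymp N$. We have $\|X'Z\|_F^2=O_P(N)=o_P(n)$. By Lemma~\ref{lem:norm}, with probability tending to one, exactly $N$ of the $\lambda_i$ are nonzero, they lie in $[ca,Ca]$, and
\[
\|Y\|^2\le Cn,\qquad\sum_{\lambda_i>0}\widetilde Y_i^2\ge\frac{(Y'\Pi Zu)^2}{\|\Pi Zu\|^2}\ge cn .
\]
On this event, for real $\theta>0$,
\[
\dot{\tilde F}=\sum_i\widetilde Y_i^2g_i(1-g_i)\ge\frac{cn\,\theta a}{(1+\theta a)^2},\qquad\tilde s\tilde F\le\frac{CN\theta a}{1+\theta a}.
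\]
So there is a constant $\theta_1\in(0,\theta_0)$ such that $S>0$ on $(0,\theta_1]$ for large $n$. On a compact neighbourhood of $[\theta_1,\theta_+]$ in the half-plane $\operatorname{Re}\theta>0$, we have $|g_i|\le C/a$ whenever $\lambda_i>0$, and $|\tilde s|\le C/a$. Thus $|S|\le CN$ and $|\Psi_n|\le C$ there.

In both cases, Cauchy's estimates show that $\Psi_n'$ and $\Psi_n''$ are uniformly $O_P(1)$ on the real interval considered. The bound on $\Psi_n'$ makes the convergence \eqref{eq:Psi} uniform. Hence, for every $\varepsilon>0$, with probability tending to one, $S>0$ on $(0,\theta_0-\varepsilon]$ and $S<0$ on $[\theta_0+\varepsilon,\theta_+]$. So $\hat\theta\to\theta_0$ in probability, and $\Psi_n(\hat\theta)=0$ with probability tending to one.

Comparing $\Psi_n'$ with difference quotients and using the bound on $\Psi_n''$ shows that $\Psi_n'=\Psi'(\theta_0)+o_P(1)=-\theta_0^{-2}+o_P(1)$ uniformly between $\hat\theta$ and $\theta_n$. Therefore
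\[
\frac{\hat\theta-\theta_n}{\theta_n}=\frac{S(\theta_n)}{mv_n}\,(1+o_P(1)).
\]
Since $d\eta/d\log\theta=\eta(1-\eta)$, the theorem follows from \eqref{eq:T} and \eqref{eq:ST}. \qed

\subsection{Proof of Theorem \ref{th:mixed}}

Here $u$ and $e$ have their original scale. Theorem~\ref{th:main} holds along every sequence satisfying Assumption~\ref{A2}. It therefore holds uniformly over the pairs $(u,e)$ that satisfy this assumption with a given compact set, a given rate in the $o(\cdot)$ and a given constant in the $O(\cdot)$. Consequently, if $(u,e)$ is independent of $W$ and satisfies Assumption~\ref{A2} in probability, the conditional law of $(\hat\eta-\eta_n)/\tau_n$ given $(u,e)$ tends to $\cN(0,1)$ in probability.

Under \eqref{eq:mixed}, the independent variables $\|u\|^2/(Nq\sigma_u^2)$ and $\|\Pi e\|^2/\{(n-p)\sigma_e^2\}$ have mean $1$. Their variances are $(3/q-1)/N$ and $2/(n-p)$. Both are asymptotically normal; for the first, the fourth-moment Lyapunov ratio is $O(1/(Nq))$. By the delta method, $\eta_n-\eta^\star$ is asymptotically centered normal with variance
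\[
{\eta^\star}^2(1-\eta^\star)^2\{(3/q-1)/N+2/n\}.
\]
Chebyshev's inequality gives
\begin{equation}\label{eq:Kq}
K_n=\frac3{Nq}(1+o_P(1)).
\end{equation}
In particular $K_n\to0$, so $\tau_n^2=2{\eta^\star}^2(1-\eta^\star)^2(\cV/n)(1+o_P(1))$. Assumption~\ref{A2} holds in probability, so the two errors $\hat\eta-\eta_n$ and $\eta_n-\eta^\star$ are asymptotically independent. Their variances add up to $\tau_\star^2$, because
\begin{equation}\label{eq:sumvar}
\frac{2\cV}n+\frac{3/q-1}N+\frac2n=\frac2{nv}+\frac3N\Big(\frac1q-1\Big).
\end{equation}
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:ci}}

We prove that, under the assumptions of Theorem~\ref{th:main},
\begin{equation}\label{eq:Kcons}
\hat K-K_n=o_P(K_n+1/\nu).
\end{equation}
Part (i) then follows from the consistency of $\hat\eta$ and the bound $\cV-\chi^2\ge c/r$. For (ii), we apply \eqref{eq:Kcons} conditionally on $(u,e)$ and use \eqref{eq:Kq}. The left side of \eqref{eq:sumvar} shows that $\tau_\star^2\asymp1/\nu+1/(Nq)$, so $\hat\tau_\star/\tau_\star\to1$ in probability.

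Rescale $Y$ so that $\|u\|^2+\|e\|^2/n=1$. Then $\|u\|^2=\eta_n(1+o(1))$, and $\|\Pi Y\|^2/n\to1$ in probability by Lemma~\ref{lem:norm}(iii). Write $z_j'\Pi Y/\sqrt n=x_j+\varepsilon_j$, where $x_j=\sqrt n\,u_j$ and
\[
\varepsilon_j=\frac{z_j'\Pi(Y-u_jz_j)}{\sqrt n}+u_j\frac{z_j'\Pi z_j-n}{\sqrt n}\prec1 .
\]
Let $\mathcal J=\{j:|x_j|\le n^{1/4}\}$. For distinct $j,l\in\mathcal J$, put $f=P\Pi(Y-u_jz_j-u_lz_l)/\sqrt n$. Then
\[
(\varepsilon_j,\varepsilon_l)=(f'z_j,f'z_l)+O_\prec(n^{-1/4}).
\]
The vector $f$ is independent of $(z_j,z_l)$. By Lemma~\ref{lem:norm}(iii) and Assumption~\ref{A2}, $\|f\|\to1$ and $\|f\|_\infty\to0$ in probability. Lemma~\ref{lem:col}(iii) with $A=0$ shows that $(\varepsilon_j,\varepsilon_l)\Rightarrow\cN(0,I_2)$ along any sequence of such pairs. All moments are bounded. So, if $H_k$ is the $k$th monic Hermite polynomial, $\E[H_k(\varepsilon_j)H_k(\varepsilon_l)]\to0$ for $1\le k\le4$, uniformly over such pairs.

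Put $\mathcal B=\sum_jx_j^4+N+n\asymp n^2(K_n+1/\nu)$. We have
\[
\sum_jH_4(x_j+\varepsilon_j)=\sum_jx_j^4+\sum_{k=1}^4\binom4k\sum_jx_j^{4-k}H_k(\varepsilon_j).
\]
Fix $k\ge1$. The sum over $j\notin\mathcal J$ has $L^1$ norm at most $Cn^{-1/4}\mathcal B$. Since $\sum_j|x_j|^{4-k}\le\mathcal B$, the sum over $\mathcal J$ has second moment at most $o(\mathcal B^2)+Cn^{3/4}\mathcal B=o(\mathcal B^2)$. Hence
\[
\sum_jH_4(x_j+\varepsilon_j)=\sum_jx_j^4+o_P(\mathcal B).
\]
Finally, $\zeta_j=(1+o_P(1))(x_j+\varepsilon_j)$, with a factor that does not depend on $j$. Also $\sum_j(x_j+\varepsilon_j)^4=O_P(\mathcal B)$. Thus $\sum_jH_4(\zeta_j)=n^2\|u\|^4K_n+o_P(\mathcal B)$. Dividing by $n^2\hat\eta^2$ gives \eqref{eq:Kcons}. \qed

\subsection{Proof of Theorem \ref{th:opt}}

Take $\beta=0$ throughout.

(i) Let $\PP_\eta$ be the law of $(Y,Z)$ under \eqref{eq:mixed} with $q=1$, $N\sigma_u^2=\eta$ and $\sigma_e^2=1-\eta$. Given $Z$, the vector $Y$ is centered Gaussian with covariance $\eta R+(1-\eta)I_n$. For fixed distinct $\eta,\eta'\in(0,1)$, the ratios $\{\eta(\lambda-1)+1\}/\{\eta'(\lambda-1)+1\}$, $\lambda\ge0$, lie in $[c,C]$. They differ from $1$ by at most $C|\lambda-1|$. So the Kullback--Leibler divergence satisfies
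\[
\mathrm{KL}(\PP_\eta,\PP_{\eta'})\le C\,\E\|R-I_n\|_F^2\le C\|\E R-I_n\|_F^2+\frac C{N^2}\sum_j\E\|z_j\|^4\le C\Big(1+\frac{n^2}N\Big).
\]
This is bounded. By the Bretagnolle--Huber inequality, the two error probabilities of any test add up to at least $\frac12e^{-\mathrm{KL}}$. This rules out consistency at both $\eta$ and $\eta'$.

(ii) We use H\'ajek's convolution theorem \cite[Theorem 3.11.2]{VW}. It concerns a locally asymptotically normal (LAN) sequence of models and an estimator of a differentiable parameter. If the normalized error has the same limit law under all local alternatives, then that law is the convolution of the efficient Gaussian law with a probability measure.

Pass to a subsequence along which $a$ converges in $[0,\infty]$. Fix $\eta_0\in(0,1-\delta)$, evaluate all functions at $\theta_0=\eta_0/(1-\eta_0)$, and put $\tau_0^2=2\eta_0^2(1-\eta_0)^2\cV/n$. We construct a LAN model with random $(u,e)$, a parameter $\eta$ close to $\eta_0$, and a number $\alpha\ge0$, with three properties:
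\begin{itemize}
\item the efficient variance for $\eta$ is equivalent to $(1+\alpha)\tau_0^2$;
\item $(\eta_n-\eta)/\tau_0\Rightarrow\cN(0,\alpha)$ under all local alternatives;
\item Assumption~\ref{A2} holds in probability and $\tau_n/\tau_0\to1$ in probability.
\end{itemize}
Conditioning on $(u,e)$ as in the proof of Theorem~\ref{th:mixed} then gives $(\tilde\eta-\eta)/\tau_0\Rightarrow\cM_0*\cN(0,\alpha)$ under all local alternatives. Hence $\cM_0*\cN(0,\alpha)=\cN(0,1+\alpha)*\cM$ for some $\cM$. Dividing the characteristic functions proves (ii).

Suppose that $a$ is bounded. For $t\in\R$, put $\varepsilon=t\sqrt{2/(nv)}\to0$. Use \eqref{eq:mixed} with $q=1$, $N\sigma_u^2=\theta_0(1+\varepsilon h)$ and $\sigma_e^2=1-\varepsilon s$, and let $\eta$ be its heritability. In an eigenbasis of $R$, the coordinates of $Y$ given $Z$ are independent centered Gaussian variables. If $\lambda$ is the corresponding eigenvalue and $g=1/(1+\theta_0\lambda)$, the variance is
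\[
(1+\theta_0\lambda)\{1+\varepsilon(h-g)\}.
\]
By Lemma~\ref{lem:trace}, the sum of $(h-g)^2$ over the $n$ eigenvalues is $nv(1+o_P(1))$. Each term is at most $1$. Expanding the log-likelihood ratio shows that the model is LAN in $t$, with information $1$. Moreover $\eta-\eta_0\sim\eta_0(1-\eta_0)\varepsilon$. Since $1/v=\cV+1+a$, the three properties hold with $\alpha=\lim(1+a)/\cV$.

Suppose that $a\to\infty$, so that $\cV\to2/\theta_0$ and $\chi\to0$. Take $u=bu_0$ for a fixed unit vector $u_0$, $e\sim\cN(0,\sigma^2I_n)$ and $\eta=b^2/(b^2+\sigma^2)$. Given $Z$, this is a Gaussian regression on the single vector $Zu_0$, and $\|Zu_0\|^2/n\to1$ in probability. The model is LAN in $(b,\sigma)$, and the efficient variance for $\log(b^2/\sigma^2)$ is $(4/\theta_0+2)/n$. The relative variance of $\|\Pi e\|^2$ is equivalent to $2/n$. So the three properties hold with $\alpha=\theta_0/2$. \qed

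\subsection{Proofs of technical lemmas}\label{sec:lemmas}

We use the following published results. Their constants depend only on the sub-Gaussian norms.

\emph{Hanson--Wright inequality} \cite{RV}. If $\xi$ has independent standardized sub-Gaussian coordinates, then
\[
\PP(|\xi'A\xi-\Tr A|>t)\le2\exp\{-c\min(t^2/\|A\|_F^2,\,t/\|A\|)\}.
\]

\emph{Singular values} \cite[Theorems 5.39 and 5.58]{Ver}. Consider a $k\times l$ matrix. Suppose that it has independent isotropic sub-Gaussian rows, or that $k\ge l$ and it has independent isotropic sub-Gaussian columns of norm $\sqrt k$. Then, with probability at least $1-2e^{-ct^2}$, all its singular values lie within $C\sqrt l+t$ of $\sqrt k$.

\emph{Burkholder's inequality} \cite[Theorem 2.10]{HH}. Let $U$ be a function of the independent columns, and let $U_j$ not depend on $z_j$. The $j$th Doob martingale difference of $U$ equals that of $U-U_j$. Burkholder's and Minkowski's inequalities therefore give
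\begin{equation}\label{eq:burk}
U-U_j\prec\alpha_j\ \text{ for all }j\qquad\Longrightarrow\qquad U-\E U\prec\Big(\sum_j\alpha_j^2\Big)^{1/2}.
\end{equation}

\subsubsection{Proof of Lemma \ref{lem:col}}
In both cases of \eqref{eq:cols}, $z$ is exchangeable, belongs to $\cH$, and satisfies $\E\|z\|^2=m$. Hence $\E z=0$ and $\E zz'=P$.

Let first $z=P\xi$. Then $f'z=f'\xi$ and $z'Az=\xi'A\xi$. So (i) follows from Hoeffding's inequality and the Hanson--Wright inequality. Put $k_3=\E\xi_1^3$ and $\bar A=\Tr A/n$. Since $\one'f=0$,
\[
\E[(f'z)Q_A]=k_3\sum_if_i(A_{ii}-\bar A),\qquad
\E[(f'z)(f_1'z)Q_A]=2f'Af_1+(\kappa-2)\sum_if_if_{1,i}A_{ii}.
\]
This gives (ii).

For (iii), let $A^o$ be the off-diagonal part of $A$. The centered variable $\sum_i(A_{ii}-\bar A)(\xi_i^2-1)$ has $L^2$ norm at most $C\osc(A)$. By \eqref{eq:cf}, it can be removed at a cost $C\Lambda\osc(A)$. What remains is
\[
f'\xi+\bar A\sum_i(\xi_i^2-1)+\xi'A^o\xi ,
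\]
which is affine in each pair $(\xi_i,\xi_i^2-1)$. Replace these pairs one at a time by the Gaussian pairs $(x_i,\,k_3x_i+\sqrt{\kappa-k_3^2}\,\tilde x_i)$, which have the same mean and covariance; here $x,\tilde x$ are independent standard Gaussian vectors. A third order Taylor expansion bounds the total error by
\[
C\sum_i\Big\{|f_i|^3+|\bar A|^3+\Big(\sum_lA_{il}^2\Big)^{3/2}\Big\}\le C\Lambda^2(\|f\|_\infty+\|A\|).
\]
The linear part of the resulting Gaussian polynomial has variance $\|f\|^2+\kappa n\bar A^2$, again because $\one'f=0$. Diagonalize $A^o$, which has trace $0$ and norm at most $2\|A\|$. The polynomial becomes a sum of independent terms $\alpha x_0+\lambda(x_0^2-1)$, with $x_0$ standard Gaussian and $|\lambda|\le2\|A\|$. The characteristic function of such a term at $1$ is
\[
\exp\Big\{-\frac{\alpha^2}{2(1-2\mathrm i\lambda)}-\frac12\log(1-2\mathrm i\lambda)-\mathrm i\lambda\Big\}=e^{-\alpha^2/2-\lambda^2}+O\big(|\lambda|(\alpha^2+\lambda^2)\big).
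\]
Multiplying these factors and using $\|A^o\|_F^2=\|A\|_F^2-n\bar A^2-\osc(A)^2$ proves (iii).

Let now $z=\varrho P\xi$, where $\varrho=\sqrt m/\|P\xi\|$. By the Hanson--Wright inequality, the event $\Omega=\{\varrho^2\le2\}$ has probability at least $1-2e^{-cn}$, and $(\varrho-1)\mathbf 1_\Omega\prec n^{-1/2}$. Outside $\Omega$ we use only $\|z\|^2=m$. It follows that $z$ is uniformly sub-Gaussian.

Put $A_0=A-(\Tr A/m)P$. Then $Q_A=z'A_0z$, $\Tr A_0=0$, $\osc(A_0)=\osc(A)$, $\|A_0\|\le2\|A\|$ and $\|A_0\|_F^2=\|A\|_F^2-(\Tr A)^2/m$. Hence
\[
f'z=f'\xi+O_\prec(\|f\|/\sqrt n),\qquad Q_A=\xi'A_0\xi+O_\prec(\|A\|_F/\sqrt n).
\]
Both error terms are centered. Statements (i) and (ii) follow from the first case applied to $A_0$, since $\|A\|_F\le\sqrt n\|A\|$. Statement (iii), with $\kappa=0$, follows from the first case and \eqref{eq:cf}. \qed

\subsubsection{Proof of Lemma \ref{lem:norm}}
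Identify $\cH$ with $\R^m$. The bound for independent rows, applied to $Z'$, gives $R-P\prec\sqrt a$ for bounded $a$. For large $a$, rescale every column to have norm $\sqrt m$, and apply the bound for independent columns with $t=\sqrt m/4$. The rescaling factors all lie in $[3/4,4/3]$ with probability at least $1-Ce^{-cn}$. This proves (i). The same bounds hold after deleting a column: in the first case because $\|z_j\|^2/N\prec a$, and in the second by interlacing.

If $a\le a_1$, then $s\asymp1$ and $\mu\asymp\sqrt a$. We have $\|G-P/(1+\theta)\|\le\theta\|R-P\|$ and $|h-1/(1+\theta)|\le Ca$. So $\Phi=G(hP-G)\prec\mu$, while $\dot G\prec s$ is trivial. If $a\ge a_1$, then $\mu\asymp s\asymp1/a$. Outside an exponentially unlikely event, each eigenvalue of $G$ on $\cH$ equals $1$ or is at most $C/a$. So $\dot G\prec s$ and $\Phi=\dot G-sG\prec\mu$. The same arguments apply to $G_j$.

Since $(m-N)_+\le\Tr G_j\le m$, we have $\bar D_j\asymp M$. Lemma~\ref{lem:col}(i) gives $\Delta_j\prec\sqrt n$, so $\PP(D_j<\bar D_j/2)\le C_kM^{-k}$ for all $k$. As $D_j\ge\rho\ge c$, this gives $1/D_j\prec1/M$.

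Finally, $f'Zu$ is a sum of independent centered sub-Gaussian variables, so $f'Zu\prec\|f\|$. Applying this to each coordinate gives $y,y_j\prec\sqrt n$. In
\[
\|Zu\|^2-m\|u\|^2=\sum_ju_j^2(\|z_j\|^2-m)+\sum_{j\ne l}u_ju_lz_j'z_l ,
\]
both sums are centered and have variance $O(n)$. \qed

\subsubsection{Proof of Lemma \ref{lem:entries}}
The law of $Z$ is invariant under permutations of its rows. Hence $\E G=\bar gP$ and $\E\Phi=\bar\phi P$, with $|\bar g|\le1$ and $|\bar\phi|\le\E\|\Phi\|\le C\mu$. The vectors $\E[GZu]$ and $\E[\Phi Zu]$ are permutation invariant and belong to $\cH$, so they vanish.

Put $c_j=(b_j-\rho u_j)/D_j$. The derivative of $\rho/D_j$ is $\rho z_j'G_j^2z_j/D_j^2\prec sr$. So \eqref{eq:calc} gives
\[
c_j\prec\frac{\sqrt n}M+s|u_j|\le C\sqrt{w_j},\qquad
\dot c_j\prec\frac{s\sqrt n}M+sr|u_j|\le C\mu\sqrt{w_j}.
\]
By \eqref{eq:SM} and Lemmas~\ref{lem:col} and \ref{lem:norm},
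\begin{align*}
f'Gy-f'G_jy_j&=-c_jf'G_jz_j\prec\sqrt{w_j},\\
f'\Phi y-f'\Phi_jy_j&=-c_jf'\Phi_jz_j-\dot c_jf'G_jz_j\prec\mu\sqrt{w_j}.
\end{align*}
The first two claims now follow from \eqref{eq:burk}. Since $w_j\le C$, they also hold for $G_jy_j$ and $\Phi_jy_j$.

Take for $f$ the coordinate vectors. The maximum of $n$ variables that are uniformly $O_\prec(1)$ is $O_\prec(n^{1/4})$, and this gives the two sup norm bounds. Next apply the same claims with $u=0$ and $e=\sqrt n\,f$. This gives $(G_j)_{ii}-\bar gm/n\prec n^{-1/2}$ and $(\Phi_j)_{ii}-\bar\phi m/n\prec\mu n^{-1/2}$. Summing the squares over $i$ gives the bounds on $\osc$. \qed

\subsubsection{Proof of Lemma \ref{lem:trace}}
By \eqref{eq:SM}, $\Tr G=\Tr G_j-1+\dot D_j/D_j$. Put $x=\Delta_j/\bar D_j$ and $\ell=\log(D_j/\bar D_j)=\log(1+x)$. Then $\Tr G-\dot\ell$ and $\Tr\dot G-\ddot\ell$ do not depend on $z_j$. Since $\ddot G_j=\dot G_j(I_n-2G_j)\prec s$, we have $\dot x,\ddot x\prec s\sqrt n/M$. Therefore
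\[
\dot\ell=\dot x\,\bar D_j/D_j\prec s\sqrt n/M,\qquad\ddot\ell=\ddot x\,\bar D_j/D_j-\dot\ell^{\,2}\prec s\sqrt n/M .
\]
As $\sqrt{Nn}\le M$, \eqref{eq:burk} shows that $\Tr G$ and $\Tr G^2=\Tr G-\Tr\dot G$ are within $O_\prec(s)$ of their means, which we call $k_1$ and $k_2$. The matrix $G-G_j$ has rank at most one and norm at most one. So these traces change by at most $2$ when $G$ is replaced by $G_j$.

It remains to compute $k_1$ and $k_2$. From $Gz_j=\rho G_jz_j/D_j$ and $G-G^2=GZZ'G/\rho$, we get
\[
m-\Tr G=N-\sum_j\frac\rho{D_j},\qquad\Tr G-\Tr G^2=\sum_j\frac{\rho\,z_j'G_j^2z_j}{D_j^2}.
\]
Put $D_*=\rho+k_1\asymp M$. Each of $D_j-D_*$ and $z_j'G_j^2z_j-k_2$ is the sum of a centered term $O_\prec(\sqrt n)$ and a term $O_\prec(1)$. Expanding to second order and using $1/D_j\prec1/M$ gives
\[
\E\frac1{D_j}=\frac1{D_*}+O(M^{-2}),\qquad\E\frac{z_j'G_j^2z_j}{D_j^2}=\frac{k_2}{D_*^2}+O(M^{-2}).
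\]
Since $N\rho/M^2\asymp s^2$, it follows that
\[
m-k_1-\frac{Nk_1}{\rho+k_1}=O(s^2),\qquad k_1-k_2=\frac{N\rho}{D_*^2}\,k_2+O(s^2).
\]
The function $k\mapsto m-k-Nk/(\rho+k)$ has derivative at most $-1$ on $[0,\infty)$. By \eqref{eq:alg} it vanishes at $k=mh$. So $k_1=mh+O(s^2)$. Then $N\rho/D_*^2=\theta\omega^2(1+O(1/M))$, and the second equation gives
\[
k_2=\frac{mh}{1+\theta\omega^2}+O(s^2)=mh_2+O(s^2).
\]
This proves the lemma. \qed

\end{document}
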